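\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[QNMs for Kerr--de Sitter from two contour integrals]%
{Quasi-normal modes of Kerr--de Sitter\\ black holes from two contour integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dyatlov's theorem that, in any strip, the high
frequency quasi-normal modes of a slowly rotating Kerr--de Sitter black
hole are the values of a classical symbol on a lattice. Each of the two
separated equations is continued around a closed complex curve which
encloses both ends of its interval. The curves avoid all turning points,
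and the quantization conditions are read off from the traces of the
monodromies. The proof uses only ordinary differential equations and
perturbation theory of eigenvalues. It also works in a conic neighborhood
of the real axis.
\end{abstract}

\maketitle

A perturbed black hole rings at a discrete set of complex frequencies,
its quasi-normal modes (QNMs); see~\cite{bcs} for the physics. For the
Schwarzschild--de Sitter metric, S\'a Barreto and Zworski~\cite{sbz}
proved that the QNMs in a strip approach a lattice.
Dyatlov~\cite{d1,d2} defined the QNMs of slowly rotating Kerr--de Sitter
black holes, found their asymptotics to all orders, and showed that
rotation splits the points of the lattice. His method was carried over to
Dirac fields by Iantchenko~\cite{ia}, and his asymptotics were applied to
an inverse problem by Li~\cite{li}. In the absence of rotation, Hitrik and
Zworski~\cite{hz} described the QNMs in a whole sector.

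The purpose of this paper is to prove the main theorem of~\cite{d2} by
elementary means. Fix the mass $M_0>0$ and the cosmological constant
$\Lambda$, with $0<9\Lambda M_0^2<1$. Let $a$ be the rotation parameter,
and put
$$
\Omega=\frac{\sqrt{1-9\Lambda M_0^2}}{3\sqrt3\,M_0},\qquad
Z=\frac1{9M_0^2}-\Omega^2=\frac{2+9\Lambda M_0^2}{27M_0^2}.
$$

\begin{theo}[{\cite[Theorem~1]{d2}}]\label{t:strip}
There is $a_0>0$ with the following property. For $|a|<a_0$ and any
$\nu_0$, there are constants $C_\omega,C_m$ such that the QNMs in the
region $\{\Real\omega>C_\omega,\ \Imag\omega>-\nu_0\}$ agree modulo
$O(|\omega|^{-\infty})$ with the pseudopoles
$$
\mathcal F(m,l,k),\qquad m,l,k\in\mathbb Z,\quad 0\le m\le C_m,\quad |k|\le l.
$$
The function $\mathcal F$ is smooth on
$\{m\in[0,C_m],\ |k|\le l\}\subset\mathbb R^3$ and is a classical symbol
of order $1$ in $(l,k)$. Its principal part $\mathcal F_0$ is real and
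does not depend on $m$, and
\begin{gather}
\label{e:lattice}
\mathcal F=\Omega\,[(l+1/2)-i(m+1/2)]+O(l^{-1})\quad\text{for }a=0,\\
\label{e:zeeman}
\partial_k\mathcal F_0=Za+O(a^2).
\end{gather}
\end{theo}

In~\cite{d2}, formula~\eqref{e:zeeman} is stated for $l=|k|$; we obtain
it for all $|k|\le l$. Our argument does not need $m$ to be bounded, so we
deduce Theorem~\ref{t:strip} from the following statement. Throughout the
paper, $L=l+1/2$.

\begin{theo}\label{t:sector}
There are $a_0,\delta,\varepsilon,l_0>0$ and functions $G_j(w,\kappa;a)$,
holomorphic near $\{|w|\le\delta\}\times[-1,1]\times[-a_0,a_0]$, such that
the following holds for $|a|<a_0$.

1. For all integers $m,l,k$ with $l\ge l_0$, $|k|\le l$, and
$0<m+1/2\le\delta L$, there is a QNM $\omega_{mlk}$ such that, uniformly
in $m,k$,
\begin{gather}
\label{e:expansion}
\omega_{mlk}\sim\sum_{j\ge0}L^{1-2j}\,
G_j\Big(\frac{-i(m+1/2)}{L},\frac kL;a\Big),\\
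\label{e:depth}
\frac12\le\frac{-\Imag\omega_{mlk}}{\Omega\,(m+1/2)}\le2.
\end{gather}
The function $G_0(0,\kappa;a)$ is real for real $\kappa,a$, and
\begin{equation}\label{e:g0}
G_0(w,\kappa;a)=\Omega(1+w)+Za\kappa+O(|w|^2+|a|^2).
\end{equation}

2. Every QNM $\omega$ with $\Imag\omega>-\varepsilon\Real\omega$ and
$\Real\omega$ large enough is one of the $\omega_{mlk}$. Its space of
resonant states has dimension equal to the number of triples with
$\omega_{mlk}=\omega$.
\end{theo}

For $a=0$, these asymptotics are in~\cite{hz}, with exponentially small
remainders. For $a\neq0$, the passage from strips to a sector appears to
be new.

Like the proof in~\cite{d2}, ours begins by separating variables. There
the two resulting problems are studied on the real domain. The angular one
requires Fourier integral operators, Moser averaging, and a Grushin problem
for commuting operators. The radial one requires a microlocal normal form
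at the top of the barrier, matched to WKB solutions at the horizons. High
energy estimates from~\cite{d1} cover the remaining values of the
parameters.

We move both equations to closed curves which surround the two singular
endpoints and the two relevant turning points. It then makes no difference
whether these points approach one another. A single WKB computation
(Section~\ref{s:prelim}) gives the trace of the monodromy along either
curve. For an angular eigenfunction this trace is $2$, and a deformation to
the round sphere shows which solutions of this condition are eigenvalues
(Section~\ref{s:angular}). For the radial equation, the trace decides
exactly whether there is an outgoing or an incoming solution, and the sign
of $\Imag\omega$ decides which. Integration by parts on the same curve
excludes the remaining values of the parameters (Section~\ref{s:radial}).

Several ingredients are borrowed. Quantization by contour integrals of the
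WKB series goes back to Dunham~\cite{du}, and the form of the series we
use is that of the phase integral method~\cite{ff}. In the physics
literature such integrals are used for QNMs in~\cite{agh,hs} and for
spheroidal eigenvalues in~\cite{me}. Monodromy was applied to highly damped
QNMs by Motl and Neitzke~\cite{mn}. The description of QNMs and angular
eigenvalues by the monodromy around two singular points is in
Castro--Lapan--Maloney--Rodriguez~\cite{clmr} and, for Kerr--de Sitter, in
Novaes--Marinho--Lencs\'es--Casals~\cite{nmlc}. The phase factored out in
Section~\ref{s:trapping} is essentially that of Dolan and
Ottewill~\cite{do}. The argument there is a form of complex scaling, and
analytic continuation of radial solutions serves a related purpose
in~\cite[Section~6]{d1}. What we add is a choice of curves for which these
ideas give a complete and uniform proof.

The method uses analyticity of the metric everywhere, whereas~\cite{d2}
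uses it only near the horizons. Also, we prove no resolvent estimates, and
so we do not reprove the expansion of waves in~\cite[Theorem~2]{d2}.

\section{Proofs of Theorems~\ref{t:strip} and~\ref{t:sector}}
\label{s:proofs}

Constants, including those in $O(\cdot)$, depend only on $M_0,\Lambda$,
and the order of an expansion, unless stated otherwise. We use freely that
uniform asymptotic expansions of holomorphic functions can be
differentiated, composed, and inverted term by term on smaller domains.
This follows from Cauchy's estimates and Taylor's formula.

\subsection{Kerr--de Sitter metric}\label{s:metric}

Put $D=-i\partial$ and
$$
\alpha=\frac{\Lambda a^2}3,\quad
\Delta_r=(r^2+a^2)\Big(1-\frac{\Lambda r^2}3\Big)-2M_0r,\quad
\Delta_\theta=1+\alpha\cos^2\theta.
$$
For small $a$, the zeros of $\Delta_r$ in the half-plane
$U=\{\Real r>M_0\}$ are two simple real zeros $r_-<3M_0<r_+$, the
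horizons. Between them the wave operator is given by
\begin{align*}
(r^2+a^2\cos^2\theta)\Box_g={}&D_r\Delta_rD_r
-\frac{(1+\alpha)^2}{\Delta_r}\big((r^2+a^2)D_t+aD_\varphi\big)^2\\
&+\frac1{\sin\theta}D_\theta\Delta_\theta\sin\theta D_\theta
+\frac{(1+\alpha)^2}{\Delta_\theta\sin^2\theta}
(a\sin^2\theta D_t+D_\varphi)^2.
\end{align*}
Let $t^*=t-F_t(r)$ and $\varphi^*=\varphi-F_\varphi(r)$, where, modulo
functions smooth at $r_\pm$,
$$
F_t'=\pm(1+\alpha)(r^2+a^2)/\Delta_r,\qquad
F_\varphi'=\pm(1+\alpha)a/\Delta_r.
$$
In these coordinates the metric extends to $\mathbb R_{t^*}\times X$, where
$X$ is the product of $\mathbb S^2$ with an interval slightly larger than
$[r_-,r_+]$. The space of resonant states at $\omega$ is
$$
\mathcal K(\omega)=\{u\in C^\infty(X)\mid\Box_g(e^{-i\omega t^*}u)=0\}.
$$
QNMs are defined as the poles of the scattering resolvent. We use only the
following two facts, which come with its construction.
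\begin{itemize}
\item The space $\mathcal K(\omega)$ is finite dimensional, and $\omega$ is
a QNM if and only if $\mathcal K(\omega)\ne0$. This is Vasy's Fredholm
theory \cite[Theorem~1.2]{v}, with a spacelike boundary behind each horizon;
see also~\cite{pv}.
\item The imaginary parts of the QNMs are bounded above. This follows from
the basic energy estimate \cite[Proposition~1.1]{d1}.
\end{itemize}

\subsection{Separation of variables}\label{s:separation}

With $c=a\omega$, define
$$
P_\theta=\frac1{\sin\theta}D_\theta\Delta_\theta\sin\theta D_\theta
+\frac{(1+\alpha)^2}{\Delta_\theta\sin^2\theta}(c\sin^2\theta-D_\varphi)^2.
$$
This is an elliptic operator on $\mathbb S^2$. Its coefficients are smooth
at the poles because $1+\alpha-\Delta_\theta=\alpha\sin^2\theta$. For
$k\in\mathbb Z$, an \emph{angular eigenvalue} is an eigenvalue $\lambda$ of
$P_\theta$ on $\ker(D_\varphi-k)$. Its eigenspace is one dimensional, since
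the equation in $\theta$ has only one bounded solution at $\theta=0$ up to
a factor. The radial equation is
\begin{equation}\label{e:radial}
(\Delta_r\partial_r)^2R=(\lambda\Delta_r-K^2)R,\qquad
K(r)=(1+\alpha)\big((r^2+a^2)\omega-ak\big).
\end{equation}
It has regular singular points at $r_\pm$, with exponents $\sigma_\pm$ and
$-\sigma_\pm$, where
$$
\sigma_\pm=-iK(r_\pm)/|\Delta_r'(r_\pm)|.
$$
A nonzero solution on $(r_-,r_+)$ is called \emph{outgoing} if
$|r-r_\pm|^{-\sigma_\pm}R$ extends holomorphically near $r_\pm$ for both
signs. It is called \emph{incoming} if the same is true of
$|r-r_\pm|^{\sigma_\pm}R$.

The commuting operators $D_\varphi$ and $P_\theta$, written with
$\varphi^*$ in place of $\varphi$, preserve $\mathcal K(\omega)$. If this
finite dimensional space is nonzero, it contains a joint eigenvector, which
has the form $v(r)S(\theta)e^{ik\varphi^*}$. Then
$R=e^{i(\omega F_t-kF_\varphi)}v$ solves~\eqref{e:radial}, and it is
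outgoing. Indeed, the exponential is $|r-r_\pm|^{\sigma_\pm}$ times a smooth
nonvanishing function, and a solution which is smooth at a regular singular
point is analytic there. These steps can be reversed. Hence
\emph{$\omega$ is a QNM if and only if~\eqref{e:radial} has an outgoing
solution for some $k\in\mathbb Z$ and some angular eigenvalue $\lambda$.}

The theorems follow from the next three propositions. The first is proved
in Section~\ref{s:angular}, and the other two in Section~\ref{s:radial}.

\begin{prop}[Angular lemma]\label{p:angular}
There are $\varepsilon_\theta,l_0>0$ such that the following holds for
$0\le\alpha\le\varepsilon_\theta$ and $k\in\mathbb Z$.

1. For each integer $l\ge\max(l_0,|k|)$ there is a function $\mu_{lk}(c)$,
holomorphic in $|c|<2\varepsilon_\theta L$, such that $\mu_{lk}(c)^2$ is an
algebraically simple angular eigenvalue and
$$
\mu_{lk}(c)\sim\sum_{j\ge0}L^{1-2j}\mu_j(c/L,k/L;\alpha).
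$$
The $\mu_j$ are holomorphic in all arguments, $\mu_0$ is real for real
arguments, and $\mu_0(c,\kappa;\alpha)=1-c\kappa+O(|c|^2+|\alpha|)$.

2. If $\mu^2$ is an angular eigenvalue, $\Real\mu\ge2l_0$, and
$|c|\le\varepsilon_\theta|\mu|$, then $\mu=\mu_{lk}(c)$ for exactly one
such $l$.
\end{prop}

\begin{prop}[Trapping lemma]\label{p:trapping}
Let $\varepsilon$ be small, $|a|\le\varepsilon$,
$|\arg\omega|\le\varepsilon$, and $|\omega|\ge1/\varepsilon$. If $\lambda$
is an angular eigenvalue for some $k$ and~\eqref{e:radial} has an outgoing
solution, then $|\lambda-\omega^2/\Omega^2|\le C\varepsilon|\omega|^2$.
\end{prop}

\begin{prop}[Radial lemma]\label{p:radial}
There is $\varepsilon_r>0$ such that, for $|a|<\varepsilon_r$, there is a
function $J$ holomorphic on the part of the cone
\begin{equation}\label{e:cone}
|\arg\omega|<\varepsilon_r,\quad|\Omega\mu/\omega-1|<\varepsilon_r,\quad
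|k|<2|\mu|
\end{equation}
where $|\omega|$ is large, with the following properties.

1. $J\sim\sum_{j\ge0}J_j$, where $J_j(\omega,\mu,k;a)$ is holomorphic in
all arguments and homogeneous of degree $1-2j$ in $(\omega,\mu,k)$. The
function $J_0$ is real for real arguments. At the points
$(\Omega,1,\kappa;0)$,
\begin{equation}\label{e:dj}
J_0=0,\qquad
dJ_0=\frac1\Omega\Big(d\omega-\frac{\kappa\,da}{9M_0^2}\Big)-d\mu.
\end{equation}

2. If $k\in\mathbb Z$ and $\lambda=\mu^2$ is an angular eigenvalue,
then~\eqref{e:radial} has an outgoing solution if and only if
$J\in-i(\mathbb Z+1/2)$ and $\Imag\omega\le0$. This solution is unique up to
a factor.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:sector}]
Let $l$ be large, $|k|\le l$, and $\kappa=k/L$. For small $a$ and small
$z\in\mathbb C$, put
$$
\omega=\Omega L(1+z),\qquad f(z)=L^{-1}J\big(\omega,\mu_{lk}(a\omega),k\big).
$$
By Propositions~\ref{p:angular} and~\ref{p:radial},
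$f\sim\sum_jL^{-2j}f_j(z,\kappa;a)$ with holomorphic $f_j$. The function
$f_0$ is real for real arguments, and
\begin{equation}\label{e:f0}
f_0=z-\frac{a\kappa}{9M_0^2\Omega}+\Omega a\kappa+O(|z|^2+|a|^2)
=z-\frac{Za\kappa}\Omega+O(|z|^2+|a|^2).
\end{equation}
Choose $\delta$ small, then $a_0$ small and $l_0$ large, so that
$|f'-1|\le1/4$ for $|z|\le2\delta$ and $|f(0)|\le\delta/4$, and likewise
for $f_0$. By the contraction principle, for $|w|\le\delta$ the equation
$f(z)=w$ has exactly one solution with $|z|\le2\delta$. Inverting the
expansion of $f$, we find that this solution satisfies
$$
\Omega(1+z)\sim\sum_{j\ge0}L^{-2j}G_j(w,\kappa;a).
$$
Here $G_0$ is real for real arguments, and~\eqref{e:g0} follows
from~\eqref{e:f0}.

For $m\in\mathbb Z$ with $|m+1/2|\le\delta L$, let $\omega_{mlk}$ be the
value of $\omega$ for which $Lf(z)=-i(m+1/2)$. It has the
expansion~\eqref{e:expansion}. Since $f_0$ is real on the real axis,
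$\Imag f_0(z)=\tau\Imag z$ with $3/4\le\tau\le5/4$. As $f-f_0=O(L^{-2})$,
this gives~\eqref{e:depth} for either sign of $m+1/2$. By
Proposition~\ref{p:radial}, the radial equation with
$\lambda=\mu_{lk}(a\omega_{mlk})^2$ therefore has an outgoing solution
exactly when $m\ge0$. This proves part~1.

For part~2, take $\varepsilon\ll\delta$ and decrease $a_0$ so that
$a_0\le\varepsilon$. Let $\omega$ be a QNM as in the statement. Since
$\Imag\omega$ is bounded above, $|\arg\omega|\le\varepsilon$. Let
$(k,\lambda)$ be any joint eigenvalue of $(D_\varphi,P_\theta)$ on
$\mathcal K(\omega)$. Proposition~\ref{p:trapping} gives $\lambda=\mu^2$
with $\Omega\mu/\omega=1+O(\varepsilon)$. By Proposition~\ref{p:angular},
$\mu=\mu_{lk}(a\omega)=L(1+O(\varepsilon))$ for a unique $l\ge|k|$. Thus
$\omega=\Omega L(1+z)$ with $z=O(\varepsilon)$, and so
$|z|,|f(z)|\le\delta$. Proposition~\ref{p:radial} now gives
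$\omega=\omega_{mlk}$, with $m\ge0$ by~\eqref{e:depth}.

Finally, $\lambda$ is algebraically simple and the outgoing solution is
unique up to a factor. So the generalized joint eigenspaces in
$\mathcal K(\omega)$ are lines, one for each triple with
$\omega_{mlk}=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strip}]
For large $C_\omega$, part~2 of Theorem~\ref{t:sector} applies to the whole
region in question. By~\eqref{e:depth}, only the $\omega_{mlk}$ with
$m\le C_m=\max(1,2\nu_0/\Omega)$ can lie in it. For $m\in[0,C_m]$ and large
$l$, the $j$-th term of~\eqref{e:expansion} is $l^{1-2j}$ times a function
of $(m,k/l,1/l)$ which is smooth up to $1/l=0$. Expanding in $1/l$ and
taking an asymptotic sum, we get a classical symbol $\mathcal F$ with
$\omega_{mlk}=\mathcal F(m,l,k)+O(l^{-\infty})$. Note that $l$ is comparable
to $|\omega_{mlk}|$. The principal part $\mathcal F_0=l\,G_0(0,k/l;a)$ is
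real and independent of $m$. Both~\eqref{e:lattice} and~\eqref{e:zeeman}
follow from~\eqref{e:g0}, which may be differentiated in $\kappa$ by
Cauchy's estimates.
\end{proof}

\section{Preliminaries}\label{s:prelim}

Both separated equations have the form
\begin{equation}\label{e:model}
\partial^2u=p^2u,\qquad\partial=\Delta(x)\frac d{dx},
\end{equation}
with $\Delta$ and $p$ holomorphic and nonzero near a closed curve
$\gamma\subset\mathbb C$. Let $\mathcal M$ be the monodromy along $\gamma$.
The Wronskian $u_1\partial u_2-u_2\partial u_1$ of two solutions is
constant, so $\det\mathcal M=1$.

The WKB series is the formal solution $q\sim\sum_{j\ge0}p_j$ of
\begin{equation}\label{e:wkb}
q^2+q^{1/2}\partial^2q^{-1/2}=p^2
\end{equation}
in which $p_0=p$ and $p_j$ is homogeneous of degree $1-2j$ under
multiplication of $p$ by a constant. The second term in~\eqref{e:wkb} equals
$\frac34(\partial q/q)^2-\frac12\partial^2q/q$ and has degree zero. So each
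$2pp_j$ is determined by $p_0,\dots,p_{j-1}$, and $p_j$ is a polynomial in
$p^{-1},p,\partial p,\partial^2p,\dots$. Put
$$
I_j=\frac1{2\pi i}\oint_\gamma p_j\,\frac{dx}\Delta,\qquad
I^{(N)}=\sum_{j<N}I_j.
$$

\begin{prop}\label{p:trace}
Let $\gamma$ have length at most $C_0$. Let $\Delta,p$ be holomorphic in
the $C_0^{-1}$-neighborhood of $\gamma$, with
$C_0^{-1}\le|\Delta|,|hp|\le C_0$ there. Assume that along $\gamma$ the
function $p$ has winding number one and the form $\Real(p\,dx/\Delta)$ does
not change sign. Then for each $N\ge1$ and small $h>0$,
$$
\tr\mathcal M=-2\cos(2\pi I^{(N)})+O\big(h^{2N-1}e^{2\pi|\Imag I_0|}\big),
$$
with constants depending only on $C_0$ and $N$.
\end{prop}

\begin{proof}
Replacing $p$ by $-p$ changes the sign of every $I_j$, so we may assume
that $\Real(p\,dx/\Delta)\ge0$. By Cauchy's estimates, $p_j=O(h^{2j-1})$
with all derivatives on $\gamma$. For $q=\sum_{j<N}p_j$ we thus have
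$q=p+O(h)$ and
$$
e:=p^2-q^2-q^{1/2}\partial^2q^{-1/2}=O(h^{2N-2}).
$$
Define $v_\pm$ by $v_++v_-=q^{1/2}u$ and
$v_+-v_-=q^{-1}\partial(q^{1/2}u)$. Then~\eqref{e:model} becomes
$$
\partial v_\pm=\pm qv_\pm\pm\frac e{2q}(v_++v_-).
$$
The vector $V=(v_+,v_-)\exp(-\int q\,dx/\Delta)$ therefore solves
$$
\partial V=\big(\diag(0,-2q)+O(h^{2N-1})\big)V.
$$
Without the error term, forward propagation along any arc of $\gamma$ has
norm at most $e^{Ch}$. By Duhamel's formula, propagation of $V$ once around
$\gamma$ is given by $\diag(1,e^{-4\pi iI^{(N)}})+O(h^{2N-1})$. Multiplying
by $e^{2\pi iI^{(N)}}$ gives the propagator for $(v_+,v_-)$. It remains to
note that $q^{1/2}$ changes sign around $\gamma$, so $\mathcal M$ is
conjugate to the negative of this propagator.
\end{proof}

\section{Angular problem}\label{s:angular}

\subsection{Elementary bounds}

Let $S(\theta)e^{ik\varphi}$ be a normalized eigenfunction with eigenvalue
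$\lambda$. Then
$$
\lambda=\int_{\mathbb S^2}\Delta_\theta|S'|^2
+\frac{(1+\alpha)^2}{\Delta_\theta}
\Big(\frac{k^2}{\sin^2\theta}-2ck+c^2\sin^2\theta\Big)|S|^2.
$$
For small $\alpha\ge0$ we have $1\le(1+\alpha)^2/\Delta_\theta\le2$. So
$\lambda$ lies within $4|ck|+2|c|^2$ of $[k^2,\infty)$, and we get
\begin{gather}
\label{e:range}
|k|\le|\lambda|^{1/2}+5|c|,\qquad
\big|\lambda-|\lambda|\big|\le8|c|(|k|+|c|),\\
\label{e:range-im}
|\Imag\lambda|\le4|\Imag c|(|k|+|c|).
\end{gather}

\subsection{The quantization condition}

For $\lambda=\mu^2$, the equation for $S$ in the variable $y=\cos\theta$
is~\eqref{e:model} with
$$
\Delta=(y^2-1)(1+\alpha y^2),\qquad
p^2=\mu^2\Delta+(1+\alpha)^2\big(k+c(y^2-1)\big)^2.
$$
Fix a large $\rho$ and then a small $\varepsilon_0$, and assume that
\begin{equation}\label{e:angular-cone}
|k|\le4|\mu|,\qquad|c|\le\varepsilon_0|\mu|,\qquad|\alpha|\le\varepsilon_0.
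\end{equation}
On the annulus $\rho<|y|<3\rho$, both $\Delta/y^2$ and $p^2/(\mu y)^2$ are
then as close to $1$ as we wish. We take the branch of $p$ close to
$\mu y$; it has winding number one. The integrals $I_j(\mu,c,k;\alpha)$ over
$|y|=2\rho$ are holomorphic in all arguments and homogeneous of degree
$1-2j$ in $(\mu,c,k)$. The function $I_0$ is real for real arguments.

When $\alpha=0$, we have $p^2=k^2+(\mu^2+2ck)\Delta+c^2\Delta^2$. If the
last term is dropped, the residue at infinity gives
$I_0=\sqrt{\mu^2+2ck}$. Hence in general
\begin{equation}\label{e:i0}
I_0=\mu\big(1+ck/\mu^2+O(|c/\mu|^2+|\alpha|)\big).
\end{equation}

To choose the curve, write $p\,dy/\Delta=I_0\,g(y)\,dy/y$. The function $g$
is close to $1$ and has mean value $1$ on circles. So
$$
Y(y)=y\exp\int_{2\rho}^y(g(y')-1)\frac{dy'}{y'}
$$
is single valued on the annulus, and $Y/y$ is close to $1$. By Cauchy's
estimates, $\gamma=\{|Y|=2\rho\}$ is a closed curve $C^1$-close to the
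circle $|y|=2\rho$. On it, $p\,dy/\Delta=iI_0\,d\arg Y$, and the real part
of this form does not change sign. Thus Proposition~\ref{p:trace} applies
with $h=1/|\mu|$.

The exponents of the equation at $y=\pm1$ are $|k|/2$ and $-|k|/2$, and
there are no other singular points in the disc $|y|<3\rho$. An
eigenfunction is therefore $(1-y^2)^{|k|/2}$ times a function holomorphic in
this disc. Since $k\in\mathbb Z$, it is single valued on the annulus. Then
$\mathcal M$ has the eigenvalue $1$, so $\tr\mathcal M=2$, and
Proposition~\ref{p:trace} gives
$$
\cos^2(\pi I^{(N)})=O\big(|\mu|^{1-2N}e^{2\pi|\Imag I^{(N)}|}\big).
$$
Now $|\cos\pi\zeta|\,e^{-\pi|\Imag\zeta|}\ge
C^{-1}\min(1,\dist(\zeta,\mathbb Z+1/2))$ for all $\zeta\in\mathbb C$.
Consequently, if $\mu^2$ is a large angular eigenvalue
and~\eqref{e:angular-cone} holds, there is $L\in\mathbb Z+1/2$ with
\begin{equation}\label{e:angular-qc}
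I^{(N)}(\mu,c,k;\alpha)=L+O(|\mu|^{1/2-N})\quad\text{for all }N.
\end{equation}
This $L$ does not depend on $N$, because $I^{(N)}-I_0=O(1/|\mu|)$.

\begin{proof}[Proof of Proposition~\ref{p:angular}]
Take $\varepsilon_\theta\ll\varepsilon_0$. Let $l$ be large, $|k|\le2L$, and
$|c|<2\varepsilon_\theta L$. By~\eqref{e:i0},
$I_0=\mu+O(\varepsilon_\theta L)$ for $|\mu-L|<L/2$. Hence
$|\partial_\mu I_0-1|\le1/4$ for $|\mu-L|<L/4$, and in this disc the
equation $I_0=L$ has a unique solution
$$
\mu^*=L\mu_0(c/L,k/L;\alpha)=L+O(\varepsilon_\theta L).
$$
The stated properties of $\mu_0$ follow from those of $I_0$.

On the circle $|\mu-\mu^*|=1/2$ we have $3/8\le|I_0-L|\le5/8$.
By~\eqref{e:angular-qc}, its image under $\mu\mapsto\mu^2$ contains no
angular eigenvalue. This stays true when $(c,\alpha)$ is replaced by
$(tc,t\alpha)$, $0\le t\le1$. Both the circle and the operator
$P_\theta:H^2\to L^2$ depend continuously on $t$. So the rank of the Riesz
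projection, that is, the number of enclosed eigenvalues with algebraic
multiplicity, does not depend on $t$ \cite[Section~IV.3]{kato}. At $t=0$ we
have $\mu^*=L$, and the eigenvalues are $j(j+1)$, $j\ge|k|$, each simple.
The number is therefore one if $l\ge|k|$, and zero otherwise.

For $l\ge|k|$, call the enclosed eigenvalue $\mu_{lk}(c)^2$. Being simple,
it is holomorphic in $c$. It satisfies~\eqref{e:angular-qc} with the given
$L$, and $\partial_\mu I_0$ is close to $1$. Solving~\eqref{e:angular-qc}
order by order gives the expansion in part~1.

For part~2, \eqref{e:range} shows that
$|k|\le(1+5\varepsilon_\theta)|\mu|$, so~\eqref{e:angular-qc} holds. It
determines $L$ uniquely, and $L/\mu$ is close to $1$. As $\Real\mu>0$, the
number $L$ is positive, and $|k|\le2L$, $|c|<2\varepsilon_\theta L$.
Moreover, $\mu$ lies inside the circle attached to $L$. The count above
then forces $l\ge|k|$ and $\mu=\mu_{lk}(c)$.
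\end{proof}

\section{Radial problem}\label{s:radial}

\subsection{The contour}\label{s:contour}

In this subsection $a=0$, and we write $\Delta_0$ for $\Delta_r$. The
function
$$
b(r)=\frac{(r-3M_0)\sqrt{r(r+6M_0)}}{\sqrt{1-9\Lambda M_0^2}}
$$
is holomorphic in $U$, and its only zero there is the photon sphere
$r=3M_0$. Direct computation gives
\begin{equation}\label{e:b}
\begin{gathered}
b^2=r^4-\Delta_0/\Omega^2,\qquad b(r_\pm)=\pm r_\pm^2,\\
b'(3M_0)=1/\Omega,\qquad\Delta_0(3M_0)=81M_0^4\Omega^2.
\end{gathered}
\end{equation}
Differentiating $b^2/\Delta_0=r^4/\Delta_0-\Omega^{-2}$, we find
\begin{equation}\label{e:convex}
\Delta_0b'-\tfrac12b\Delta_0'=r^4(r-3M_0)/b>0\quad\text{on }[r_-,r_+].
\end{equation}

Let $r(s)$ be the periodic real analytic solution of
$$
\dot r^2=\Delta_0(r),\qquad\ddot r=\tfrac12\Delta_0'(r),\qquad r(0)=r_-.
$$
Explicitly, $2r=r_++r_--(r_+-r_-)\cos\phi$, where $\phi(0)=0$ and
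$$
\dot\phi=\sqrt{\frac{\Delta_0}{(r-r_-)(r_+-r)}}>0.
$$
For small $\eta>0$, let $\Gamma\subset U$ be the closed curve
$s\mapsto r(s-i\eta)$, with $s$ running over one period. Since
$\Imag\phi(s-i\eta)<0$, this curve avoids $[r_-,r_+]$ and goes around it
once, counterclockwise. It is symmetric about the real axis. Taylor's
formula in $\eta$ gives
$$
\Imag\big(b\,\overline{\dot r}\,\big)\big|_{s-i\eta}
=-\eta\big(\Delta_0b'-\tfrac12b\Delta_0'\big)\big|_{s}+O(\eta^2).
$$
By~\eqref{e:convex}, we can fix $\eta$ so that on $\Gamma$,
\begin{equation}\label{e:sign}
b\,\frac{dr}{\Delta_0}=B(s)\,ds,\qquad B=\frac b{\dot r},\qquad\Imag B<0.
\end{equation}
We use this one curve for all small $a$.

\subsection{Trapping}\label{s:trapping}

\begin{proof}[Proof of Proposition~\ref{p:trapping}]
Put $\Theta=|\omega|+|\lambda|^{1/2}$. By~\eqref{e:range}, $k=O(\Theta)$ and
$\lambda=|\lambda|+O(\varepsilon\Theta^2)$. Hence
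$K=|\omega|r^2+O(\varepsilon\Theta)$ on bounded sets. Let
$\tilde b=|\omega|b+b_1$, where $b_1$ is the affine function for which
$\tilde b(r_\pm)=\pm K(r_\pm)$. By~\eqref{e:b}, $b_1=O(\varepsilon\Theta)$.

The residue of $i\tilde b/\Delta_r$ at $r_\pm$ is $\sigma_\pm$. So if $R$ is
outgoing, the function $v=R\exp(-i\int\tilde b\,dr/\Delta_r)$ is holomorphic
near $[r_-,r_+]$, and thus in $U$. It solves
$$
(\Delta_rv')'+2i\tilde bv'
+\Big(i\tilde b'+\frac{K^2-\tilde b^2}{\Delta_r}-\lambda\Big)v=0.
$$
On $\Gamma$ we have $\Delta_r/\dot r^2=1+O(a^2)$ and, by~\eqref{e:b},
$(K^2-\tilde b^2)/\Delta_r=|\omega|^2/\Omega^2+O(\varepsilon\Theta^2)$.
Also $1\le\varepsilon\Theta$. The restriction of $v$ to $\Gamma$ is
therefore a nonzero periodic solution of
\begin{equation}\label{e:periodic}
\ddot v+\big(2i|\omega|B+O(\varepsilon\Theta)\big)\dot v
=\big(E+O(\varepsilon\Theta^2)\big)v,\qquad
E=|\lambda|-|\omega|^2/\Omega^2\in\mathbb R.
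\end{equation}
Normalize $\|v\|=1$ in $L^2(ds)$. Pairing~\eqref{e:periodic} with $v$ gives
\begin{equation}\label{e:pairing}
\big|E+\|\dot v\|^2\big|\le
C(|\omega|+\varepsilon\Theta)\|\dot v\|+C\varepsilon\Theta^2.
\end{equation}
In particular $E\le C|\omega|^2+C\varepsilon\Theta^2$, and so
$\Theta\le C|\omega|$ for small $\varepsilon$.

Next, pair~\eqref{e:periodic} with $\dot v$ and take the real part. The
terms $\ddot v$ and $Ev$ contribute nothing, by periodicity.
By~\eqref{e:sign}, we are left with
$$
C^{-1}|\omega|\,\|\dot v\|^2\le
C\varepsilon|\omega|\,\|\dot v\|^2+C\varepsilon|\omega|^2\|\dot v\|.
$$
Thus $\|\dot v\|\le C\varepsilon|\omega|$, and~\eqref{e:pairing} gives
$|E|\le C\varepsilon|\omega|^2$. Since
$\lambda-\omega^2/\Omega^2=E+O(\varepsilon|\omega|^2)$, the proof is
complete.
\end{proof}

\subsection{The quantization condition}

\begin{proof}[Proof of Proposition~\ref{p:radial}]
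1. For $\lambda=\mu^2$, equation~\eqref{e:radial} is~\eqref{e:model} with
$\Delta=\Delta_r$ and $p=i\sqrt{K^2-\mu^2\Delta_r}$. In the
cone~\eqref{e:cone}, we can use~\eqref{e:b} to choose the branch with
$p=i|\omega|(b+O(\varepsilon_r))$ near $\Gamma$. It has winding number one,
since $\Gamma$ encloses one simple zero of $b$. By~\eqref{e:sign},
$\Real(p\,dr/\Delta_r)\ge C^{-1}|\omega|\,ds$. Proposition~\ref{p:trace},
with $h=1/|\omega|$, now gives
$$
\tr\mathcal M=-e^{2\pi iI^{(N)}}\big(1+O(|\omega|^{1-2N})\big).
$$
Put $\sigma=\sigma_++\sigma_-$. Since $\Real K(r_\pm)\ge C^{-1}|\omega|$, we
also have
$$
2\cos(2\pi\sigma)=e^{2\pi i\sigma}\big(1+O(|\omega|^{-\infty})\big).
$$
The trace is an entire function of $(\omega,\mu,k)$. Taking the logarithm of
a function close to $1$, we obtain a holomorphic $J$ such that
\begin{equation}\label{e:j}
\tr\mathcal M=-2\cos(2\pi\sigma)\,e^{-2\pi J},\qquad
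J\sim i\sigma-i\sum_{j\ge0}I_j.
\end{equation}
The terms of this series are holomorphic and have the required homogeneity.
The leading one is
$$
J_0=\frac1{2\pi i}\oint_\Gamma\frac{\sqrt{K^2-\mu^2\Delta_r}}{\Delta_r}\,dr
+\sum_\pm\frac{K(r_\pm)}{|\Delta_r'(r_\pm)|}.
$$
It is real for real arguments, by the symmetry of $\Gamma$.

At $(\Omega,1,\kappa;0)$ the square root is $\Omega b$. The residues at
$r_\pm$ then cancel the sum, so $J_0=0$. At this point the differentials of
$\Delta_r$ and $r_\pm$ with respect to the parameters vanish, and
$dK=r^2d\omega-\kappa\,da$. Hence
$$
dJ_0=\frac1{2\pi i}\oint_\Gamma
\frac{r^2\,dK/\Delta_0-d\mu/\Omega}{b}\,dr
+\sum_\pm\frac{dK(r_\pm)}{|\Delta_0'(r_\pm)|}.
$$
Again the residues at $r_\pm$ cancel the sum. By~\eqref{e:b}, the residue at
$3M_0$ equals $dK(3M_0)/(9M_0^2\Omega)-d\mu$, which is~\eqref{e:dj}.

2. The exponents $\sigma_\pm$ are not real. So at each horizon there is a
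basis of Frobenius solutions with exponents $\sigma_\pm$ and $-\sigma_\pm$,
in this order. In particular, an outgoing solution is unique up to a
factor. In this basis, the monodromy around $r_\pm$ is
$T_\pm=\diag(t_\pm,t_\pm^{-1})$, where $t_\pm=e^{2\pi i\sigma_\pm}$ and
$|t_\pm|>1$. Let $Q=(q_{ij})$ be the matrix relating the two bases on
$(r_-,r_+)$, normalized by $\det Q=1$. Then
$$
\tr\mathcal M=\tr(T_+QT_-Q^{-1})
=2\cos(2\pi\sigma)+q_{12}q_{21}(t_+-t_+^{-1})(t_--t_-^{-1}).
$$
Comparing with~\eqref{e:j}, we see that $J\in-i(\mathbb Z+1/2)$ if and only
if $q_{12}q_{21}=0$. This holds if and only if there is an outgoing or an
incoming solution.

It remains to tell these two cases apart. If $\omega$ is real, then so is
$\lambda$ by~\eqref{e:range-im}, and complex conjugation exchanges outgoing
and incoming solutions. For other $\omega$, it suffices to show that there
is no outgoing solution when $\Imag\omega>0$, and no incoming one when
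$\Imag\omega<0$. Since $\Real\sigma_\pm$ has the sign of $\Imag\omega$, such
a solution $R$ would vanish like a positive power of $|r-r_\pm|$ at both
horizons. We multiply~\eqref{e:radial} by $\overline R/\Delta_r$, integrate
by parts, and take the imaginary part, obtaining
$$
\int_{r_-}^{r_+}\Big(\frac{\Imag K^2}{\Delta_r}-\Imag\lambda\Big)|R|^2\,dr=0.
$$
But $\Imag K^2/\Imag\omega=2(1+\alpha)(r^2+a^2)\Real K\ge C^{-1}|\omega|$,
while $|\Imag\lambda/\Imag\omega|\le C\varepsilon_r|\omega|$
by~\eqref{e:range-im}. For small $\varepsilon_r$ the factor in parentheses
has a strict sign, which is a contradiction.
\end{proof}

\end{document}
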